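\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\gk}{{\mathfrak k}}
\newcommand{\gA}{{\mathfrak A}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\LST}{{\rm LST}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Pin}{{\rm Pin}}
\newcommand{\cf}{{\rm cf}}
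\newcommand{\cl}{{\rm cl}}
\newcommand{\tp}{{\rm tp}}
\newcommand{\rest}{{\restriction}}
\newcommand{\step}[2]{\begin{enumerate}\item[$(*)_{#1}$] #2\end{enumerate}\noindent}

\begin{document}

\title{Prescribed Failures of Sequence Locality in A.E.C.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectrum of an a.e.c. is the class of regular cardinals $\kappa$ for which its types are not local along chains of length $\kappa$. Shelah found the largest spectrum possible for a given LST number, and asked whether spectra can be wild. We characterize all spectra. If there is no measurable cardinal above $\theta$, the spectra of a.e.c. with amalgamation and LST number $\theta$ are exactly the classes of regular cardinals which are $\Sigma_2$-definable from $\theta$ and a subset of $\cP(\theta)$. In ZFC, the spectra of a.e.c., with or without amalgamation, are exactly the classes of cofinalities of orders which cannot be bounded within a universal class. Consistently, with a proper class of measurable cardinals, the description by definability fails. We also obtain in ZFC the maximal failure of compactness of types in an a.e.c. with amalgamation.
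\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

In an abstract elementary class (a.e.c., see \cite{Bal}) types are orbits rather than sets of formulas. So two different types over the union of a chain may agree over each member of the chain. Our subject is the possible lengths of such chains. Throughout, $\theta$ is an infinite cardinal, $\LST(\gk)\ge|\tau_\gk|+\aleph_0$, and classes are definable with parameters.

\begin{definition}
1) For regular $\kappa$, an a.e.c. $\gk$ is \emph{$\kappa$-sequence-local} when for every $\le_\gk$-increasing continuous $\langle M_i:i\le\kappa\rangle$, any two types over $M_\kappa$ which agree over each $M_i$, $i<\kappa$, are equal.

\noindent 2) The \emph{spectrum} $\Sp(\gk)$ is the class of regular $\kappa$ for which this fails.

\noindent 3) $\bF_\theta$ is the class of regular cardinals carrying no uniform $\theta^+$-complete ultrafilter.

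\noindent 4) $\gk$ is \emph{nice} when it has amalgamation, the JEP and no maximal models.
\end{definition}

Examples of non-locality were given by Baldwin and Shelah \cite{BS}. Shelah \cite[1.3, 1.7]{Sh932} showed that $\Sp(\gk)\subseteq\bF_\theta$ whenever $\LST(\gk)\le\theta$, and that equality holds for a suitable class with amalgamation. Boney and Unger \cite{BU} made a correction to the construction and extended it to tameness; see further \cite{Li,BL}. These results say when \emph{all} a.e.c. are local, that is, they describe the largest spectrum. Shelah \cite[0.2]{Sh932} asked whether the class of cardinals at which a single a.e.c. is local can be wild, for instance the class of odd alephs. We read this as a question on sequence locality, since the other notion of locality there is monotone in $\kappa$.

Without measurable cardinals, definability is the only restriction.

\begin{theorem}\label{A}
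Let $\mu$ be the first measurable cardinal above $\theta$. If there is none, let $\mu=\infty$ and $V_\mu=V$.

\noindent 1) Let $S$ be a class of regular cardinals below $\mu$ which is $\Sigma_2$-definable in $V_\mu$ from $\theta$ and some $p\subseteq\cP(\theta)$. Then $S=\Sp(\gk)$ for a nice a.e.c. $\gk$ with $\LST(\gk)=\theta$.

\noindent 2) If $\gk$ is any a.e.c. with $\LST(\gk)\le\theta$, then $\Sp(\gk)$ is $\Sigma_2$-definable in $V$ from $\theta$ and some $p\subseteq\cP(\theta)$.
\end{theorem}

In particular, some a.e.c. is sequence-local exactly at the odd alephs iff the measurable cardinals form a set (\ref{odd}). For a characterization with no assumption on measurable cardinals we need a definition.

\begin{definition}
1) A \emph{universal class} is a class of structures closed under isomorphisms, substructures and directed unions. Equivalently, for some set $p$ of complete quantifier-free types, it is the class $\cU_p$ of structures all of whose finite tuples have their type in $p$.

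\noindent 2) A universal class $\cU$ is \emph{ordered} when two distinguished predicates define a non-empty linear order $L^Z$ in each $Z\in\cU$.

\noindent 3) $Z\in\cU$ is \emph{pinned} when $L^Z$ has no upper bound in $L^{Z'}$ whenever $Z\subseteq Z'\in\cU$. Let $\Pin(\cU)=\{\cf(L^Z):Z\in\cU\text{ is pinned}\}$.
\end{definition}

\begin{theorem}\label{B}
Let $S$ be a non-empty class of regular cardinals and $\theta\ge\min(S)$. The following are equivalent:
\begin{enumerate}
\item[(a)] $S=\Sp(\gk)$ for an a.e.c. $\gk$ with $\LST(\gk)\le\theta$;
\item[(b)] $S=\Sp(\gk)$ for a nice a.e.c. $\gk$ with $\LST(\gk)=\theta$;
\item[(c)] $S=\Pin(\cU)$ for an ordered universal class $\cU$ with at most $\theta$ symbols.
\end{enumerate}
\end{theorem}

Shelah's spectrum $\bF_\theta$ is one instance of (c), see \ref{max}. That (a) implies (b) does not follow from the translation theorem of \cite{BS}, which needs intersections and does not control the new failures of locality that it creates. In \S1 we give a translation which creates none. Theorems \ref{A} and \ref{B} are proved in \S2 and \S3.

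One may hope that in ZFC the spectra are just the $\Sigma_2$ classes included in some $\bF_\theta$. By \ref{A} this is true when the measurable cardinals form a set. In \S4 we show that it is not provable.

\begin{theorem}\label{C}
Relative to an inaccessible limit of measurable cardinals, it is consistent that all successor cardinals belong to $\bF_{\aleph_0}$, but the class of successors of regular cardinals is not the spectrum of any a.e.c.
\end{theorem}

In \S5 the method of \S1 is applied to compactness of types.

Two features of Shelah's example are not claimed for ours. Our classes need not admit intersections, and the models witnessing $\kappa\in\Sp(\gk)$ may be larger than $2^\kappa$.

Besides textbook material, the proofs of \ref{A} and \ref{B} use two theorems of Shelah.

\begin{fact}[the presentation theorem, see {\cite[Ch.~4]{Bal}}]\label{pres}
If $\LST(\gk)\le\theta$, then there is a universal class $\cU_\gk$, in a vocabulary of size $\theta$ extending $\tau_\gk$, whose reducts are the models of $\gk$. Moreover, $M\le_\gk N$ iff $M,N$ have expansions $M^+\subseteq N^+$ in $\cU_\gk$.
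\end{fact}

\begin{fact}[\cite{Sh572}, see also \cite{Ri}]\label{col}
If $\nu$ is regular and $\lambda=\nu^{++}$, then ${\rm Pr}_1(\lambda,\lambda,\lambda,\nu)$ holds. That is, there is a symmetric $c:\lambda\times\lambda\to\lambda$ such that for any pairwise disjoint $a_\zeta\in[\lambda]^{<\nu}$ $(\zeta<\lambda)$ and any $\gamma<\lambda$, there are $\zeta<\xi$ with $c$ constantly $\gamma$ on $a_\zeta\times a_\xi$.
\end{fact}

\section{Translations which preserve the spectrum}

\begin{definition}
A class of structures is \emph{$\theta$-projective} when it is the class of reducts, relativized to a unary predicate, of the models of a first order theory $\Phi$ which omit a set $\Gamma$ of types. The vocabulary has size $\le\theta$, and $|\Gamma|$ is not restricted.
\end{definition}

We always take $\Phi$ to have Skolem functions. In vocabularies of size $\le\theta$, universal classes and $\mathbb L_{\theta^+,\omega}$-definable classes are $\theta$-projective. Being $\theta$-projective is preserved by conjunctions and disjunctions of $\le\theta$ conditions, and by existential quantification over new elements, relations and sorts.

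\begin{definition}\label{sys}
A \emph{$\theta$-system of ideals} is a pair $(\cV,\cI)$ such that:
\begin{enumerate}
\item[(a)] $\cV$ is a non-empty universal class with at most $\theta$ symbols;
\item[(b)] for $N\in\cV$, $\cI(N)$ is an ideal of subsets of $N$, possibly improper, containing the finite sets;
\item[(c)] if $M\subseteq N\in\cV$ then $\cI(M)=\cI(N)\cap\cP(M)$;
\item[(d)] $\{(N,Y):N\in\cV,\ Y\in\cI(N)\}$ is $\theta$-projective.
\end{enumerate}
Let $\Sp(\cI)$ be the class of regular $\kappa$ such that some $\cI(N)$ is not closed under increasing unions of length $\kappa$.
\end{definition}

\begin{claim}\label{trans}
For every $\theta$-system of ideals $(\cV,\cI)$ there is a nice a.e.c. $\gk$ with $\LST(\gk)=\theta$ and $\Sp(\gk)=\Sp(\cI)$.
\end{claim}

The idea is that a type will name a set modulo the ideal. Representatives of the set sit on the vertices of a tree, and each edge carries a witness that the two representatives differ by a small set.

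\begin{proof}
\underline{Stage A: small structures.} Let $\sigma$ be the relational vocabulary with a symbol for each atomic formula $\varphi(x_1,\dots,x_n)$, $n\ge1$, of the vocabulary of $\cV$. Dummy variables are allowed. Each $Y\subseteq N\in\cV$ is naturally a $\sigma$-structure, in which a certain binary symbol $R_*$ holds of all pairs. Call a $\sigma$-structure \emph{small} if it is isomorphic to some $Y\in\cI(N)$, and \emph{coherent} if all its finite substructures are small.

\step{1}{A set $Y\subseteq N\in\cV$ is small iff $Y\in\cI(N)$. In a coherent structure the small subsets form an ideal, closed under increasing unions of any regular length outside $\Sp(\cI)$.}
[Why? The $\sigma$-structure on $Y$ determines the substructure generated by $Y$, so \ref{sys}(c) gives the first statement. The structures generated by the finite subsets of a coherent structure form a directed system. Hence a coherent structure embeds into a member of $\cV$, and the second statement follows.]

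\step{2}{There are a relational $\sigma'\supseteq\sigma$ of size $\le\theta$ and a class $\cW$ of finite $\sigma'$-structures such that a $\sigma$-structure is small iff it has an expansion all of whose finite substructures are in $\cW$.}
[Why? Let $(\Phi,\Gamma)$ witness \ref{sys}(d), and let $\sigma'$ have a symbol for each formula of the vocabulary of $\Phi$. Let $\cW$ consist of the structures induced on finite subsets of $Y^B$, for models $B$ of $\Phi$ omitting $\Gamma$. Clearly a small structure has an expansion as required. Conversely, given such an expansion, the Skolem hulls of its finite subsets form a directed system of elementary embeddings. The limit $B$ is a model of $\Phi$ omitting $\Gamma$, and our structure embeds into $Y^B$.]

\medskip\noindent
\underline{Stage B: the class.} A model $N$ of $\gk$ has three disjoint, possibly empty, sorts $X,A,T$. The sort $X$ is an arbitrary $\sigma$-structure. There are a map $\pi:T\to A$, a graph on $T$, and a relation assigning a set $D_f\subseteq X$ to each $f\in T$. We demand:
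\begin{enumerate}
\item[(K1)] Each $T_a=\pi^{-1}\{a\}$ is a non-empty tree, i.e. a connected graph without cycles. There are no edges between different $T_a$'s.
\item[(K2)] To each edge $\{f,g\}$ is attached a $\sigma'$-expansion of the $\sigma$-structure $D_f\triangle D_g$, in which every finite small subset induces a member of $\cW$.
\item[(K3)] For $n\ge1$ there is a partial function $F_n$ on $A\times X^n$ with $F_n(a,\bar x)\in T_a$. It is defined exactly when the set of entries of $\bar x$ is not small.
\end{enumerate}
All this is coded by relations; in (K2) the symbols of $\sigma'\setminus\sigma$ get $f,g$ as extra arguments. Let $\le_\gk$ be the substructure relation between models.

Note that if $M\le_\gk N$ then $M$ is closed under $\pi$ and the $F_n$, and $T^M_a$ is a subtree of $T^N_a$ for $a\in A^M$. The class is closed under unions of chains. Any subset of a model can be enlarged to a submodel by closing under $\pi$, the $F_n$, a choice of a vertex in each $T_a$, and the finite paths between vertices. So $\gk$ is an a.e.c., and padding the vocabulary we have $\LST(\gk)=\theta$.

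\step{3}{$\gk$ is nice.}
[Why? It suffices to amalgamate disjointly over a possibly empty model. So let $N_0\le_\gk N_1,N_2$ with $N_1\cap N_2=N_0$, and write $X_\ell,A_\ell,T_\ell$ for the sorts. On $N_1\cup N_2$ take the unions of all the relations. Then (K1) holds, since two trees glued along a non-empty subtree form a tree. We enlarge only the sets $D_f$ and the functions $F_n$.

Let $\ell\in\{1,2\}$ and $f\in T_\ell$. If $\pi(f)\in A_0$, let $r(f)$ be the vertex of $T_0$ nearest to $f$, and put
\[
D_f=D^{N_\ell}_f\cup\big(D^{N_{3-\ell}}_{r(f)}\setminus X_0\big).
\]
Otherwise put $D_f=D_f^{N_\ell}$. Consider an edge $\{f,g\}$ of $N_\ell$ which is not an edge of $N_0$. Either $r(f)=r(g)$ or both are undefined. So $D_f\triangle D_g$ is unchanged and (K2) holds for this edge. For an edge of $N_0$, the set $D_f\triangle D_g$ is the union of its versions in $N_1$ and $N_2$. A small subset of it lies in $X_1$ or in $X_2$, because $R_*$ fails between $X_1\setminus X_0$ and $X_2\setminus X_0$. So again (K2) holds. Lastly, on tuples lying in neither $N_1$ nor $N_2$, choose the values required by (K3) arbitrarily.]

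\medskip\noindent
\underline{Stage C: the types.} For $B\subseteq N$ let $\cl_N(B)$ be the closure of $B$ under $\pi$, the $F_n$, and paths between two vertices of the same tree. It does not change when $N$ is extended. An isomorphism defined on it, onto another closed set, commutes with these operations, so it is determined by its restriction to $B$. Call $a\in A\cap\cl_N(B)$ \emph{bare} if $T_a\cap\cl_N(B)=\emptyset$. By (K3), if there is a bare point then $X\cap\cl_N(B)$ is coherent.

\step{4}{Let $M\le_\gk N,N'$, let $\bar b\in N$ and $\bar b'\in N'$ be finite tuples, and put $C=\cl_N(M\bar b)$, $C'=\cl_{N'}(M\bar b')$. Then $\tp(\bar b,M,N)=\tp(\bar b',M,N')$ iff:
\begin{enumerate}
\item[(i)] there is an isomorphism $h:C\to C'$ over $M$ with $h(\bar b)=\bar b'$, and
\item[(ii)] for every bare $a\in C$ and all $f\in T^N_a$, $f'\in T^{N'}_{h(a)}$, the set $(D_f\cap C)\triangle h^{-1}[D_{f'}]$ is small.
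\end{enumerate}}
[Why? Assume the types are equal. By amalgamation we may assume $N=N'$ and $\bar b=\bar b'$, and take $h$ to be the identity. Let $a$ be bare, so $X\cap C$ is coherent. For each edge $\{g,g'\}$ on the path from $f$ to $f'$, the set $(D_g\triangle D_{g'})\cap C$ is small by (K2) and $(*)_2$. These finitely many sets cover $(D_f\triangle D_{f'})\cap C$, which is therefore small by $(*)_1$.

Conversely, assume (i) and (ii). For each bare $a$ choose $f_a\in T^N_a$ and $f'_a\in T^{N'}_{h(a)}$. Then $C\cup\{f_a:a\text{ bare}\}$ and $C'\cup\{f'_a:a\text{ bare}\}$ are $\le_\gk$-submodels of $N$ and $N'$. Glue them along $h$, and join $f_a$ to $f'_a$ by an edge. By (ii) and $(*)_2$ we can attach to this edge an expansion as in (K2). The resulting model witnesses that the types are equal.]

\step{5}{$\Sp(\gk)\subseteq\Sp(\cI)$.}
[Why? Let $\kappa\notin\Sp(\cI)$ be regular, and let $\bar b\in N$, $\bar b'\in N'$ have the same type over each $M_i$, $i<\kappa$. Let $C_i=\cl_N(M_i\bar b)$, so $C_\kappa=\bigcup_{i<\kappa}C_i$. The isomorphisms $h_i$ given by $(*)_4$ are unique, hence increasing, and their union satisfies (i) over $M_\kappa$. A bare point of $C_\kappa$ is an entry of $\bar b$, and is bare in every $C_i$. So each set in (ii) is an increasing union of $\kappa$ small subsets of the coherent structure $X\cap C_\kappa$. It is small by $(*)_1$.]

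\medskip
Finally, let $\kappa\in\Sp(\cI)$. Take an increasing continuous sequence $\langle Y_i:i\le\kappa\rangle$ of non-empty subsets of a member of $\cV$ such that $Y_i$ is small iff $i<\kappa$. Let $M_i$ be the model with $X=Y_i$ and $A=T=\emptyset$. Extend $M_\kappa$ by one point $a$ and one vertex $f$ in two ways: with $D_f=\emptyset$, and with $D_f=Y_\kappa$. By $(*)_4$ the two types of $a$ agree over $M_i$ iff $i<\kappa$. So $\kappa\in\Sp(\gk)$.
\end{proof}

\begin{claim}\label{back}
If $\LST(\gk)\le\theta$ then $\Sp(\gk)=\Pin(\cU)$ for an ordered universal class $\cU$ with at most $\theta$ symbols.
\end{claim}

\begin{proof}
Consider the structures $(N_1\cup N_2,N_1,N_2,M,a_1,a_2)$, with separate symbols for $N_1$ and $N_2$, such that $M\le_\gk N_1,N_2$ and $\tp(a_1,M,N_1)=\tp(a_2,M,N_2)$. Equality of types is witnessed by a finite diagram of models and $\le_\gk$-embeddings. So by \ref{pres} this class is $\theta$-projective, say by $(\Phi,\Gamma)$. A member of $\cU$ consists of:
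\begin{enumerate}
\item[(a)] a linear order $L$, with a constant naming one of its elements;
\item[(b)] $N_1^+,N_2^+\in\cU_\gk$, with reducts $N_1,N_2$, and constants $a_\ell\in N_\ell$;
\item[(c)] sets $M_t\subseteq N_1\cap N_2$, increasing with $t\in L$;
\item[(d)] pairwise disjoint sets $B_t$ $(t\in L)$ of further elements, and a function sending the elements of $B_t$ to $t$;
\item[(e)] for each $t$, a model of $\Phi$ omitting $\Gamma$, with universe $N_1\cup N_2\cup B_t$, whose relativized reduct is $(N_1\cup N_2,N_1,N_2,M_t,a_1,a_2)$.
\end{enumerate}
The symbols in (c) and (e) take $t$ as an extra argument, and unspecified values of functions are $a_1$. As $\Phi$ has Skolem functions, $\cU$ is universal.

Let $Z\in\cU$ be pinned. Then $L^Z$ has no last element, the $M_t$ are $\le_\gk$-increasing, and $M=\bigcup_tM_t\le_\gk N_1,N_2$. If $a_1,a_2$ had the same type over $M$, we could extend $Z$ by a last element $t$ with $M_t=M$ and a new set $B_t$. So the types differ. Taking a cofinal sequence in $L^Z$ and inserting unions at limits, we get $\cf(L^Z)\in\Sp(\gk)$.

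Conversely, a witness for $\kappa\in\Sp(\gk)$ gives $Z\in\cU$ with $L^Z=\kappa$. Suppose $t$ bounds $L^Z$ in an extension $Z'\in\cU$. Then $M_\kappa\le_\gk N_\ell\le_\gk N^{Z'}_\ell$ and $M_\kappa\subseteq M_t^{Z'}\le_\gk N_\ell^{Z'}$, so $M_\kappa\le_\gk M_t^{Z'}$. The types of $a_1,a_2$ agree over $M^{Z'}_t$, hence over $M_\kappa$, a contradiction. So $Z$ is pinned.
\end{proof}

\section{An a.e.c. with any definable spectrum}

\begin{notation}
Let $\cA$ be a non-empty class of expansions of transitive sets, in a fixed vocabulary of size $\theta$. Assume that they have $\in$, a constant $c_\alpha$ for each ordinal $\alpha\le\theta$, and Skolem functions. Let $\cV(\cA)$ be the class of models $N$ of the common first order theory of $\cA$ in which every $x\in^Nc_\theta$ is one of the $c_\alpha$, $\alpha<\theta$. This is a universal class, and in it all substructures are elementary.
\end{notation}

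\begin{observation}\label{pig}
Let $J$ be a non-empty linear order without last element, and let $\nu\ne\cf(J)$ be regular. If an increasing union of $\nu$ subsets of $J$ is cofinal, then one of them is.
\end{observation}

\begin{proof}
If $\nu>\cf(J)$, a cofinal subset of the union of size $\cf(J)$ lies in one of the sets. If $\nu<\cf(J)$, a union of $\nu$ bounded sets is bounded.
\end{proof}

The next proof uses the familiar second order characterization of the sets $V_\lambda$, as in \cite{Ma71}.

\begin{proof}[Proof of \ref{A}]
1) If $S$ is empty, use the class of all structures with $\theta$ unary predicates. So assume $S\neq\emptyset$. By the usual normal form for $\Sigma_2$ formulas, there is $\varphi$ such that
\[
\kappa\in S\iff\text{for some }\alpha<\mu,\quad \kappa,\theta,p\in V_\alpha\models\varphi(\kappa,\theta,p).
\]
Let $\cA$ be the class of all structures obtained as follows. Take $\kappa\in S$, and $\lambda=\beth_\lambda<\mu$ of cofinality $\kappa$ above some witness $\alpha$; it exists as $\mu$ is inaccessible or $\infty$. Take a strictly increasing sequence $\langle\lambda_i:i<\kappa\rangle$, cofinal in $\lambda$, of double successors of regular cardinals above $\kappa$. Expand $(V_\lambda,\in)$ by:
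\begin{itemize}
\item constants for $\kappa$, $p$ and the ordinals $\le\theta$;
\item the function $i\mapsto\lambda_i$, and a function from $\lambda$ onto $V_\lambda$;
\item a function $c(i,x,y)$ such that $c(i,-,-)$ is as in \ref{col} for $\lambda_i$;
\item Skolem functions.
\end{itemize}

Let $\cV=\cV(\cA)$. Call $Y\subseteq N\in\cV$ \emph{thick} when for cofinally many $i$ in $\kappa^N$, the set $Y$ contains a cofinal subset of the $N$-ordinals below $\lambda^N_i$. Call $N$ \emph{correct} when:
\begin{enumerate}
\item[(a)] $\in^N$ is well founded;
\item[(b)] for $y\in N$, each subset of $\{x:x\in^Ny\}$ has the form $\{x:x\in^Nz\}$;
\item[(c)] if $N\models x\subseteq\theta$, then $N\models x\in p$ iff $\{\alpha<\theta:c_\alpha\in^Nx\}\in p$;
\item[(d)] no proper substructure of $N$ is thick in $N$.
\end{enumerate}

\step{1}{The incorrect members of $\cV$ form a $\theta$-projective class.}
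[Why? A failure of (a), (b) or (d) is witnessed by a subset with a first order property. A failure of (c) is witnessed by an element omitting certain types.]

\step{2}{Every member of $\cA$ is correct.}
[Why? Let $B$ be a substructure which is cofinal in $\lambda_i$. Then $i\in B$, since $i$ is definable from any large enough ordinal below $\lambda_i$. By \ref{col} for singletons, $\lambda_i\subseteq B$. So a thick substructure includes $\lambda$, hence $V_\lambda$.]

\step{3}{If $N$ is correct then, up to isomorphism, it is an expansion of $(V_\lambda,\in)$ for a limit ordinal $\lambda\le\mu$. Moreover $\kappa^N\in S$, and the $\lambda^N_i$ are distinct regular cardinals.}
[Why? By (a) we may take $N$ transitive. It satisfies that there is no last ordinal, that each $V_\beta$ exists, and that every set lies in some $V_\beta$. So by (b) its universe is some $V_\lambda$, and by (c) $p^N=p$. It also satisfies that there is no measurable cardinal above $\theta$, that some $V_\alpha$ satisfies $\varphi(\kappa,\theta,p)$, and that the $\lambda_i$ are distinct regular cardinals. About these statements $V_\lambda$ is right, as far as ordinals below $\lambda$ are concerned.]

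\step{4}{If $N$ is correct and $N\subseteq N'\in\cV$ then $N'=N$.}
[Why? Take $N$ as in $(*)_3$, and suppose $y\in^{N'}a\in N$. Then $\{b\subseteq a:y\in^{N'}b\}$ is an ultrafilter on $a$. It is $\theta^+$-complete, since $N$ contains all $\theta$-sequences of subsets of $a$ and $N'$ has no new ordinals below $\theta$. As $|a|<\lambda\le\mu$, it is principal, so $y\in N$. In particular $N'$ has no new ordinals below $\kappa^N$. By elementarity, each element of $N'$ therefore belongs to $(V_{\lambda_i})^{N'}$ for some $i\in N$. That set is an element of $N$, so we are done.]

\medskip
Let $\cI(N)$ be the ideal of non-thick sets if $N$ is correct, and $\cP(N)$ otherwise.

\step{5}{$(\cV,\cI)$ is a $\theta$-system of ideals.}
[Why? Clause \ref{sys}(d) follows from $(*)_1$. For \ref{sys}(c) let $M\subsetneq N$. By $(*)_4$, $M$ is incorrect, so $\cI(M)=\cP(M)$. Also $M\in\cI(N)$, by (d) if $N$ is correct and trivially otherwise.]

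\medskip
Let $N$ be correct and let $\nu\neq\kappa^N$ be regular. At most one $\lambda_i^N$ equals $\nu$. Apply \ref{pig} to each of the other $\lambda^N_i$ and then to $\kappa^N$. We see that $\cI(N)$ is closed under increasing unions of length $\nu$. So $\Sp(\cI)\subseteq S$. In a member of $\cA$, the sets $\lambda_i$ $(i<\kappa)$ are not thick but their union is. So $\Sp(\cI)=S$, and \ref{trans} applies.

\medskip\noindent
2) By \ref{back}, $\Sp(\gk)=\Pin(\cU_p)$, where $p$ together with the vocabulary can be coded by a subset of $\cP(\theta)$. Membership in $\cU_p$ is $\Delta_1$ in this code and $\theta$, so being pinned is $\Pi_1$. Hence ``$\kappa$ is regular, and there are a pinned $Z$ and an increasing cofinal map from $\kappa$ into $L^Z$'' is $\Sigma_2$.
\end{proof}

\begin{conclusion}\label{odd}
The following are equivalent:
\begin{enumerate}
\item[(a)] there is no measurable cardinal above $\theta$;
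\item[(b)] some a.e.c. with LST number $\le\theta$ is $\aleph_\alpha$-sequence-local, for regular $\aleph_\alpha$, exactly when $\alpha$ is odd;
\item[(c)] some nice a.e.c. with LST number $\theta$ has this property.
\end{enumerate}
\end{conclusion}

\begin{proof}
The class of regular alephs of even index is $\Sigma_2$, so (a) implies (c) by \ref{A}. Clearly (c) implies (b). A measurable cardinal above $\theta$ has even index and is not in $\bF_\theta$, so (b) implies (a).
\end{proof}

\begin{remark}\label{max}
Let $\cU$ be an ordered universal class with at most $\theta$ symbols. It is closed under $\theta^+$-complete ultrapowers, so $\Pin(\cU)\subseteq\bF_\theta$. Equality holds for $\cU=\cV(\cA)$, where $\cA$ consists of the Skolem expansions of $(\cH(\chi),\in,\kappa,\alpha)_{\alpha\le\theta}$ with $L=\kappa$, for regular $\kappa$ and regular $\chi>2^\kappa+\theta$. Indeed, an upper bound $y$ of $\kappa$ in an extension yields the uniform $\theta^+$-complete ultrafilter $\{a\subseteq\kappa:y\in a\}$. As $\aleph_0\in\bF_\theta$, Theorem \ref{B} applies to $S=\bF_\theta$.
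\end{remark}

\section{The characterization in ZFC}

Above a measurable cardinal, step $(*)_4$ of the last proof fails. The intended structures have proper extensions, and we have to recognize these too. We do it by showing that a part of the original structure can be recovered from any extension, as the least substructure cofinal in a certain order. This resembles the use of thick hulls in core model theory.

In this section $\cU=\cU_p$ is an ordered universal class with vocabulary $\tau\in\cH(\theta^+)$, the class $S=\Pin(\cU)$ is non-empty, and $\rho=\min(S)\le\theta$.

\begin{definition}\label{int}
1) Let $\cA$ be the class of all structures obtained as follows. Take $\kappa\in S$, and a pinned $Z$ of least cardinality subject to $\cf(L^Z)=\kappa$, whose universe is a cardinal. Let
\[
\lambda=|Z|+2^\theta,\qquad\lambda_i=\lambda^{+(i+3)}\quad(i<\rho).
\]
Let $\chi$ be regular and above all the $2^{\lambda_i}$. Expand $(\cH(\chi),\in)$ by constants for $\tau,p,Z,\lambda$, the $\lambda_i$ and the ordinals $\le\theta$, and by Skolem functions.

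\noindent 2) In each $N\in\cV(\cA)$ the constant $Z$ defines a $\tau$-structure $Z^N$, with order $L^N$. Let $\cV=\{N\in\cV(\cA):Z^N\in\cU\}$. This is a universal class.

\noindent 3) For $N\in\cV$ let $Q^N_i$ be the linear order of $N$-ordinals below $\lambda_i^N$. A substructure $M$ is \emph{$i$-cofinal} in $N$ when $Q^M_i$ is cofinal in $Q^N_i$. Let $K_i(N)$ be the intersection of all the $i$-cofinal substructures of $N$.
\end{definition}

\begin{claim}\label{hull}
Let $\gA\in\cA$ and $i<\rho$, and let $H\subseteq\gA$ be generated by the ordinals below $\lambda_i$. Assume $H\subseteq N\in\cV$.

\noindent 1) Every cardinal $\eta\in[\lambda,\lambda_i]$ is cofinal in the $N$-ordinals below $\eta$.

\noindent 2) $K_i(N)=H$.
\end{claim}

\begin{proof}
Call the elements of $H$ \emph{standard}. We have $\cH(\theta^+)\subseteq H$, and $N$ has no new ordinals below $\theta$. So $N$ has no new subsets of $\theta$, and hence no new members of any standard set of size $\le2^\theta$. In particular it has no new members of $p$. Thus whatever $N$ regards as a member of $\cU$ really defines a member of $\cU$.

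\medskip\noindent
1) We prove by induction on the cardinal $\eta\in[\lambda,\lambda_i]$:
\begin{enumerate}
\item[$\boxplus_\eta$] if $N\models|z|<\eta$, then $\alpha\notin^Nz$ for some standard $\alpha<\eta$.
\end{enumerate}
This suffices, since $z$ may be any $N$-ordinal below $\eta$.

\smallskip\noindent
\underline{Case 1}: $\eta=\lambda=2^\theta$. All $N$-ordinals below $\eta$ are standard, so this is clear.

\smallskip\noindent
\underline{Case 2}: $\eta=\lambda>2^\theta$. Then $Z$ has universe $\lambda$. Every subset of $Z$ of size $<\lambda$ lies in a substructure $Z'$ which is not pinned. Indeed, if $\kappa=\lambda$, the order of the substructure it generates is bounded in $L^Z$. If $\kappa<\lambda$, first add a cofinal subset of $L^Z$ of size $\kappa$, and use the minimality of $|Z|$.

An extension bounding $L^{Z'}$ can be taken to be generated over $Z'$ by one element. So the statement just proved holds in $\cH(\chi)$, and hence in $N$. Applying it in $N$ to a counterexample to $\boxplus_\lambda$, we get an extension of $Z$ in $\cU$ in which $L^Z$ is bounded. This is impossible.

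\smallskip\noindent
\underline{Case 3}: $\eta>\lambda$ is a limit cardinal. Then $\cf(\eta)\le\theta$, so a standard cofinal sequence of that length gets no new terms in $N$. Hence $N\models|z|<\eta$ implies $N\models|z|<\eta'$ for a standard cardinal $\eta'\in[\lambda,\eta)$, and $\boxplus_{\eta'}$ applies.

\smallskip\noindent
\underline{Case 4}: from $\eta$ to $\eta^+$. We use an argument of Solovay \cite{So}. If $\boxplus_{\eta^+}$ fails, some $N$-ordinal $\delta<\eta^+$ is above all the standard ordinals below $\eta^+$. In $N$ let $e:\delta\to\eta$ be one-to-one. By $\boxplus_\eta$, each $e(\alpha)$ is below a standard ordinal less than $\eta$. So for some standard $\xi<\eta$, the set $A$ of standard $\alpha<\eta^+$ with $e(\alpha)<\xi$ is unbounded in $\eta^+$. In $N$ let $z$ be the closure of $e^{-1}[\xi]$ in the order topology; then $N\models|z|<\eta$.

Every limit point $\alpha<\eta^+$ of $A$ of cofinality $\aleph_0$ belongs to $z$, because a standard $\omega$-sequence cofinal in $\alpha$ remains cofinal in $N$. Choose a standard $g:\eta^+\to\eta$ which takes each value on a stationary set of ordinals of cofinality $\aleph_0$. The limit points of $A$ form a club, so $g[z]$, computed in $N$, contains every standard ordinal below $\eta$. This contradicts $\boxplus_\eta$.

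\medskip\noindent
2) By (1), $H$ is $i$-cofinal in $N$. Let $B$ be any $i$-cofinal substructure; we show $H\subseteq B$. Let $\nu=\lambda^{+(i+1)}$, so $\nu$ is regular and $\lambda_i=\nu^{++}$.

\step{}{For every $y\in Q^N_i$ there is a standard $a\in[\lambda_i]^{<\nu}$ with $y\in^Na$.}
[Why? Use (1) three times. Choose a standard $\alpha<\nu^{++}$ above $y$, and a standard injection $e:\alpha\to\nu^+$. Choose a standard $\beta<\nu^+$ above $e(y)$, and a standard injection $e':\beta\to\nu$. Choose a standard $\xi<\nu$ above $e'(e(y))$. Let $a=\{x<\alpha:e(x)<\beta\text{ and }e'(e(x))<\xi\}$.]

\smallskip
By induction on $\zeta<\lambda_i$ choose $y_\zeta\in B$ and standard pairwise disjoint $a_\zeta\in[\lambda_i]^{<\nu}$ with $y_\zeta\in^Na_\zeta$. This is possible: take $y_\zeta\in Q^B_i$ above a standard bound for the earlier sets, and remove from the set given by $(*)$ the ordinals below this bound. Some closed Skolem term denotes in $\gA$ a colouring $c$ of $\lambda_i$ as in \ref{col}. Given $\gamma<\lambda_i$, find $\zeta<\xi$ with $c$ constantly $\gamma$ on $a_\zeta\times a_\xi$. By elementarity $N\models c(y_\zeta,y_\xi)=\gamma$, so $\gamma\in B$. Hence $H\subseteq B$.
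\end{proof}

\begin{definition}\label{strong}
Let $i<\rho$. We call $M\in\cV$ \emph{$i$-strong} when:
\begin{enumerate}
\item[(a)] $Z^M$ is pinned;
\item[(b)] $\cf(Q^M_j)\ne\cf(Q^M_i)$ for all $j<i$;
\item[(c)] if $M\subseteq N\in\cV$ and $j\le i$, then $M$ is $j$-cofinal in $N$;
\item[(d)] if $M\subseteq N\in\cV$, then $K_i(N)$ is $i$-cofinal in $N$.
\end{enumerate}
We call $M$ \emph{$i$-cored} when $K_i(M)$ is $i$-strong.
\end{definition}

\begin{claim}\label{core}
1) An extension in $\cV$ of an $i$-strong structure is $i$-strong.

\noindent 2) If $M$ is $i$-cored and $K_i(M)\subseteq N\in\cV$, then $K_i(N)=K_i(M)$, so $N$ is $i$-cored.

\noindent 3) The members of $\cV$ which are not $i$-cored form a $\theta$-projective class.

\noindent 4) Every member of $\cA$ is $i$-cored for every $i<\rho$.
\end{claim}

\begin{proof}
1) Clauses (a), (c), (d) pass to extensions, and by (c) the cofinalities in (b) do not change.

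2) Let $K=K_i(M)$. By (c), $K$ is $i$-cofinal in $M$. So an $i$-cofinal substructure of $K$ is $i$-cofinal in $M$, and therefore equals $K$. By (c) again $K_i(N)\subseteq K$. By (d), $K_i(N)$ is $i$-cofinal in $N$, hence in $K$. So $K_i(N)=K$.

3) First, not being $i$-strong is $\theta$-projective. A failure of (a) is witnessed by a member of $\cU$ and an upper bound in it. A failure of (b) is witnessed by an isomorphism between cofinal subsets. A failure of (c) is witnessed by a member of $\cV$ and a bound in it. A failure of (d) is witnessed by some $N\in\cV$ and a family of $i$-cofinal substructures of $N$, coded by a binary relation, whose intersection is not $i$-cofinal.

Now by (1), $M$ is not $i$-cored iff there is a family of $i$-cofinal substructures of $M$ whose intersection is not $i$-strong. This is again $\theta$-projective.

4) Let $\gA,H$ be as in \ref{hull}. Then $Z^H=Z$ and $Q^H_j=\lambda_j$ for $j\le i$, so $H$ satisfies (a) and (b). By \ref{hull} it satisfies (c) and (d), and $K_i(\gA)=H$.
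\end{proof}

\begin{proof}[Proof of \ref{B}]
Trivially (b) implies (a), and (a) implies (c) by \ref{back}. Assume (c), so we are in the context of this section. For $Y\subseteq N\in\cV$, $t\in L^N$ and $i<\rho$ let
\[
Y_{t,i}=\{y\in Q^N_i:\langle t,i,y\rangle^N\in Y\}.
\]
Call $Y$ \emph{large in $N$} when for cofinally many $t\in L^N$ there are cofinally many $i<\rho$ such that $N$ is $i$-cored and $Y_{t,i}$ is cofinal in $Q^N_i$. Let $\cI(N)$ consist of the sets which are not large. It is an ideal containing the finite sets.

\step{1}{If $Y\subseteq M\subseteq N\in\cV$, then $Y$ is large in $M$ iff it is large in $N$.}
[Why? The entries of a triple in $M$ belong to $M$. So the non-empty sets $Y_{t,i}$ have $t\in M$ and are the same in both structures.

Suppose $Y$ is large in $M$. Whenever $M$ is $i$-cored, so is $N$ by \ref{core}(2), and $M$ is $i$-strong by \ref{core}(1). Then $Q^M_i$ is cofinal in $Q^N_i$, and $L^M$ is cofinal in $L^N$. So $Y$ is large in $N$.

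Suppose $Y$ is large in $N$. Whenever $N$ is $i$-cored and $Y_{t,i}$ is cofinal in $Q^N_i$, the substructure $M$ is $i$-cofinal. So $K_i(N)\subseteq M$, and $M$ is $i$-cored by \ref{core}(2). Hence $Y$ is large in $M$.]

\step{2}{$(\cV,\cI)$ is a $\theta$-system of ideals.}
[Why? Only \ref{sys}(d) remains. We have $Y\in\cI(N)$ iff there is $w\subseteq\rho$ with two properties. First, $N$ is not $i$-cored for any $i\in w$. Second, for all large enough $t$, the set of $i\in\rho\setminus w$ with $Y_{t,i}$ cofinal is bounded in $\rho$. Code $w$ by $\rho$ new predicates. The first property is then $\theta$-projective by \ref{core}(3), and the second is expressible in $\mathbb L_{\theta^+,\omega}$.]

\step{3}{$\Sp(\cI)\subseteq S$.}
[Why? Let $\nu\notin S$ be regular, and let the increasing union $Y=\bigcup_{\zeta<\nu}Y^\zeta$ be large in $N$. Then $N$ is $i$-strong for some $i$, so $\cf(L^N)\in S$. Also $\rho\in S$. So $\nu$ differs from both. By \ref{strong}(b), there is at most one $i$ such that $N$ is $i$-cored and $\cf(Q^N_i)=\nu$; ignore it. Apply \ref{pig} to the orders $Q^N_i$ for each relevant $(t,i)$, then to $\rho$ for each relevant $t$, and then to $L^N$. We get that some $Y^\zeta$ is large.]

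\medskip
Lastly, let $\kappa\in S$, let $\gA\in\cA$ be built from $\kappa$, and let $\langle t_\zeta:\zeta<\kappa\rangle$ be increasing and cofinal in $L^{\gA}$. The sets $\{\langle t,i,y\rangle:t\le t_\zeta,\ i<\rho,\ y<\lambda_i\}$ are not large, while their union is large by \ref{core}(4). So $\Sp(\cI)=S$, and \ref{trans} gives (b).
\end{proof}

\section{Measurable cardinals impose further restrictions}

We show that the assumption on measurable cardinals cannot be dropped from the description of spectra by definability. The point is that Prikry forcing keeps pinned structures pinned. We use the product form of Magidor's iteration \cite{Ma76}, studied by Fuchs \cite{Fu}. Steps $(*)_1$--$(*)_3$ are standard and are proved for completeness.

\begin{proof}[Proof of \ref{C}]
Passing to a fine structural inner model, we may assume that there is an inaccessible limit of measurable cardinals and that $\square_\lambda$ holds for all uncountable $\lambda$, see \cite{SZ}. Let $\delta$ be the least such limit, and $W$ the set of measurable cardinals below it. For $\mu\in W$ we have $\mu^-:=\sup(W\cap\mu)<\mu$. Let $J_\mu$ be the interval $(\mu^-,\mu)$, and fix a normal measure $U_\mu$ on $\mu$.

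For $X\subseteq W$, a condition in $\bbP_X$ is a pair $(s,A)$ of subsets of $\bigcup_{\mu\in X}J_\mu$ such that the \emph{stem} $s$ is finite and $A\cap J_\mu\in U_\mu$ for all $\mu\in X$. A condition $(t,B)$ extends $(s,A)$ when $B\subseteq A$, $t\setminus s\subseteq A$, and each $t\cap J_\mu$ end-extends $s\cap J_\mu$. The extension is \emph{direct} when $t=s$. Let $G$ be generic for $\bbP_W$, and let $G_X$ be the induced generic for its factor $\bbP_X$.

\step{1}{For every stem $s$ and statement $\varphi$, some condition with stem $s$ decides $\varphi$. For every stem $s$ and name of an ordinal below $\delta$, some condition with stem $s$ forces a specific bound below $\delta$ on it.}
[Why? Fix one of the two tasks, and call a stem \emph{settled} if the task can be done with it. Suppose $(s\cup\{\nu\},A_\nu)$ does it for all $\nu\in B\in U_\mu$. Shrinking $B$, we may assume that $A_\nu\cap\mu^-$ does not depend on $\nu$, and that the decision does not either; for the second task use the supremum of the bounds. Let $A$ be that common set below $\mu^-$, the set $B\cap\triangle_{\nu\in B}A_\nu$ on $J_\mu$, and $\bigcap_{\nu\in B}A_\nu$ above $\mu$. An extension of $(s,A)$ whose first new point in $J_\mu$ is $\nu$ is compatible with $(s\cup\{\nu\},A_\nu)$. So $s$ is settled.

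Thus if $s$ is unsettled, then for each $\mu\in X$, $s\cup\{\nu\}$ is unsettled for $U_\mu$-almost all $\nu$. Suppose $s_0$ is unsettled. Let $A$ be the set of $\nu\in\bigcup_{\mu\in X}J_\mu$ such that for every stem $t\subseteq\nu$, if $s_0\cup t$ is unsettled then so is $s_0\cup t\cup\{\nu\}$. By normality $(s_0,A)$ is a condition. Adding points in increasing order, we see that all its extensions have unsettled stems, which is absurd.]

\step{2}{Let $\beta<\delta$ and $\mu=\min(W\setminus\beta)$, and write $\bbP_X=\bbP_{X\cap\beta}\times\bbP_{X\setminus\beta}$. Given fewer than $\mu$ statements, every condition in the second factor has a direct extension $q$ such that each statement is decided by $(r,q)$ for densely many $r$. The same holds for bounding fewer than $\mu$ names of ordinals below $\delta$.}
[Why? The first factor has size $<\mu$. In the second, fewer than $\mu$ conditions with one stem have a common direct extension. Apply $(*)_1$ to each $r$ and each statement or name.]

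\step{3}{In $V[G_X]$ all cardinals are preserved and $\delta$ is inaccessible. A cardinal $\mu\in W$ remains regular iff $\mu\notin X$.}
[Why? By $(*)_2$, for infinite $\lambda<\delta$ every subset of $\lambda$ is added by $\bbP_{X\cap(\lambda+1)}$. This forcing has size $<\delta$ and at most $\lambda$ stems, so it is $\lambda^+$-c.c. If $\lambda\in W\setminus X$, it has size $<\lambda$. The regularity of $\delta$ follows from the second part of $(*)_2$, and $\bbP_X$ is $\delta^+$-c.c. The members of $X$ get cofinality $\aleph_0$.]

\step{4}{Assume $X\subseteq X'\subseteq W$, $\beta<\delta$ and $X\cap\beta=X'\cap\beta$. Assume that in $V[G_X]$, $|p|<\beta$ and $Z$ is a pinned member of the ordered universal class $\cU_p$. Then $Z$ is pinned in $V[G_{X'}]$.}
[Why? Suppose that in $V[G_{X'}]$ an element $b$ bounds $L^Z$ in some extension of $Z$. For each finite tuple $\bar a$ from $Z$ let $h(\bar a)\in p$ be the quantifier-free type of $(\bar a,b)$. Each $h(\bar a)$ extends the type of $\bar a$, and says that $b$ is in $L$ and bounds the entries of $\bar a$ from $L$. Any two values agree on their common variables. Conversely, any function into $p$ meeting these demands yields, as a direct limit, an extension of $Z$ in $\cU_p$ which bounds $L^Z$. Each demand involves at most two values.

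Using enumerations in $V[G_X]$, regard $h$ as a function from an ordinal into some $\gamma<\beta$. Let $(r_0,q_0)\in G_X\times G_{X'\setminus X}$ force that its name $\dot h$ meets the demands. In $V[G_X]$ put $h'(\xi)=\zeta$ when some $(r,q)$ forces $\dot h(\xi)=\zeta$, where $r\in G_X$ and $q$ is a direct extension of $q_0$.

Given $\xi$ and an extension $r$ of $r_0$, apply $(*)_2$ in $\bbP_{X'}$ to $(r,q_0)$ and the statements $\dot h(\xi)=\zeta$, $\zeta<\gamma$. After a direct extension above $\beta$, an extension in $\bbP_{X\cap\beta}$ forces a value. So by density $h'(\xi)$ is defined. Direct extensions of $q_0$ are compatible, so $h'$ is a function, and any finitely many of its values are forced by a single such $(r,q)$. Hence $h'\in V[G_X]$ meets all the demands, and $Z$ is not pinned there, a contradiction.]

\medskip
Let $R_X=(V_\delta)^{V[G_X]}$, a model of ZFC. In it $\square_\lambda$ still holds for all uncountable $\lambda$. So every successor cardinal has a non-reflecting stationary set of ordinals of cofinality $\aleph_0$, and therefore, as is well known, carries no uniform $\aleph_1$-complete ultrafilter. It remains to find $X$ such that in $R_X$ the class $S_X$ of successors of regular cardinals is not a spectrum.

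Suppose there is no such $X\in V$. By \ref{back}, for each $X$ there is $p_X\in R_X$ such that $R_X\models S_X=\Pin(\cU_{p_X})$. Choose $\beta_X<\delta$ above the cardinality of $p_X$ in $R_X$. In $V$ we have $|W|=\delta=2^{<\delta}$. So the cuts of the lexicographic order on ${}^{\delta>}2$ give a family of $\delta^+$ subsets of $W$ which is linearly ordered by inclusion. In $V[G]$ there are only $\delta$ possibilities for $(p_X,\beta_X,X\cap\beta_X)$, vocabulary included. Hence two members $X\subsetneq X'$ of the family have the same triple.

Take $\mu\in X'\setminus X$. Then $\mu^+\in S_X$, as witnessed by a pinned $Z\in R_X$. Being pinned is absolute between $R_X$ and $V[G_X]$, since it suffices to consider extensions generated by one element. By $(*)_4$, $Z$ is pinned in $R_{X'}$, and by $(*)_3$ its order still has cofinality $\mu^+$. So $\mu^+\in S_{X'}$, although $\mu$ is singular in $R_{X'}$. This is a contradiction.
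\end{proof}

\section{Compactness of types with amalgamation}

Say that types in $\gk$ are \emph{$\kappa$-compact} when for every increasing continuous $\langle M_i:i\le\kappa\rangle$, every increasing sequence of types $p_i$ over $M_i$ $(i<\kappa)$ has a common extension over $M_\kappa$. Baldwin asked for a ZFC example with amalgamation and the JEP in which compactness fails, see \cite[\S2]{Sh932}. The example of \cite{BS} needs extra set theoretic assumptions, and the ZFC examples of \cite[\S2]{Sh932} lack amalgamation.

\begin{theorem}\label{D}
There is a nice a.e.c. $\gk$ with $\LST(\gk)=\theta$ in which, for every uncountable $\kappa\in\bF_\theta$, types are not $\kappa$-compact. The witnessing models have size $\theta^\kappa$.
\end{theorem}

No other regular $\kappa$ is possible: compactness holds outside $\bF_\theta$ by \cite[\S2]{Sh932}, and at $\aleph_0$ by amalgamation.

\begin{proof}
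A model has sorts $X,A,T$, a map $\pi$ and a graph satisfying (K1) of \ref{trans}. On $X$ there are arbitrary binary relations $R_{\xi,\zeta}$ for $\xi,\zeta<\theta$. Each $f\in T$ carries a function $s_f:X\to\theta$, coded by $\theta$ relations. Call a function $s$ \emph{proper} on $Y\subseteq X$ when no distinct $x,y\in Y$ satisfy $R_{s(x),s(y)}(x,y)$. We demand that for every edge $\{f,g\}$, both $s_f$ and $s_g$ are proper on $\{x:s_f(x)\ne s_g(x)\}$. Let $\le_\gk$ be the substructure relation.

This is an a.e.c. with LST number $\theta$. It is nice by the proof of $(*)_3$ in \ref{trans}: for $f\in T_\ell$, extend $s_f$ to $X_{3-\ell}\setminus X_0$ by copying $s_{r(f)}$, or by $0$ if $r(f)$ is undefined. Edges outside $N_0$ get no new differences. Edges of $N_0$ cause no problem, as no relation holds between $X_1\setminus X_0$ and $X_2\setminus X_0$.

Let $\kappa\in\bF_\theta$ be uncountable. As in \cite[\S1]{Sh932}, we use all the partitions of $\kappa$ into $\theta$ parts. For $0<\gamma\le\kappa$ let $M_\gamma$ have $A=T=\emptyset$ and $X=X_\gamma:=\gamma\times{}^\kappa\theta$. Let $R_{\xi,\zeta}((\alpha,g),(\beta,h))$ hold when there is no $\varepsilon\in(\max\{\alpha,\beta\},\kappa)$ with $g(\varepsilon)=\xi$ and $h(\varepsilon)=\zeta$. For $\gamma<\kappa$, the function $s_\gamma(\alpha,g)=g(\gamma)$ is proper on $X_\gamma$. Let $p_\gamma$ be the type over $M_\gamma$ of a point whose tree is a single vertex carrying $s_\gamma$. Two vertices carrying proper functions may be joined by an edge, so the $p_\gamma$ are increasing.

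Suppose $a$ realizes a common extension. Take $f\in T_a$ and let $s=s_f\rest X_\kappa$.

\step{1}{$X_\kappa$ is a finite union of sets on which $s$ is proper.}
[Why? Let $0<\gamma<\kappa$. By amalgamation, in some extension there is a path $f=f_0,\dots,f_n$ with $s_{f_n}\rest X_\gamma=s_\gamma$. For $x\in X_\gamma$ let $m(x)$ be the first $m<n$ with $s_{f_m}(x)\ne s_{f_{m+1}}(x)$, or $n$ if there is none. On $\{x:m(x)=m\}$ the function $s$ equals $s_{f_m}$ and is proper. As $\kappa$ is regular and uncountable, one $n$ works for unboundedly many $\gamma$. Now use compactness for colourings of a graph with $n+1$ colours.]

\medskip
Put $(\alpha,g)\le(\beta,h)$ when $\alpha\le\beta$ and $g=e\circ h$ for some $e:\theta\to\theta$. This is a directed preorder on $X_\kappa$, so by $(*)_1$ the function $s$ is proper on a cofinal set $Y$. For $x=(\alpha,g)\in Y$ let $B_x=\{\varepsilon\in(\alpha,\kappa):g(\varepsilon)=s(x)\}$. Let $U$ be the family of subsets of $\kappa$ which include some $B_x$.

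By properness any two members of $U$ meet. As $Y$ is cofinal, $U$ contains every end segment of $\kappa$, and it contains a part of every partition of $\kappa$ into at most $\theta$ parts. So $U$ is a uniform $\theta^+$-complete ultrafilter on $\kappa$, contradicting $\kappa\in\bF_\theta$.
\end{proof}

\begin{question}
1) Does \ref{A}(1) hold for classes with amalgamation which also admit intersections?

\noindent 2) Is the demand $\theta\ge\min(S)$ needed in \ref{B}? By \ref{A} and its proof, it is not needed when there is no measurable cardinal above $\theta$.
\end{question}

\end{document}
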